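\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\renewcommand{\hat}{\widehat}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\title{Rate adaptivity of the data-driven $L_p$ loss:\\ an elementary proof and the exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given observations $Y_i=\theta_0+Z_i$ with symmetric noise, the CAVS estimator of Kao, Xu and Zhang minimizes $\sum_i|Y_i-\theta|^\gamma$, with a power $\gamma$ selected by Lepski's method at a threshold $\tau$. Their main theorem states that the error is $n^{-1/\alpha}$, up to logarithmic factors, whenever $\E|Z|^\gamma\asymp\gamma^{-\alpha}$ for some $\alpha\in(0,2]$. We give a short proof that needs no empirical process theory. A convexity inequality reduces the problem to weighted sums of random signs, and summation by parts controls these sums for all powers at once. We recover the bound in probability for every $\alpha$, and the bound in expectation under the original condition $\tau^2\ge\log n$ for every $\alpha\in[1,2]$. For $\alpha<1$, we show that the bound in expectation is false under that condition. It holds for all $\alpha$ when $\tau^2\ge(2/\alpha-1)\log n$, and the constant $2/\alpha-1$ cannot be lowered.
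\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $Y_1,\ldots,Y_n$ be uniform on $[\theta_0-1,\theta_0+1]$, and let $\hat\theta_\gamma$ minimize $\sum_i|Y_i-\theta|^\gamma$. For fixed $\gamma\ge2$,
\[
\sqrt n\,(\hat\theta_\gamma-\theta_0)\stackrel{d}{\to}N\Bigl(0,\frac1{2\gamma-1}\Bigr),
\]
so raising the power improves the estimator, and the limit $\gamma=\infty$, the midrange, has error of order $1/n$. With Gaussian noise the best power is instead $\gamma=2$. \citet{kxz23} let the data decide. They put a confidence interval around each $\hat\theta_\gamma$, raise $\gamma$ for as long as the intervals share a point, and keep the power whose interval is shortest. Their main result, Theorem~3.1, says that this procedure adapts to the rate $n^{-1/\alpha}$, up to logarithmic factors, when the noise satisfies $\E|Z|^\gamma\asymp\gamma^{-\alpha}$.

The difficulty is to show that the intervals cover $\theta_0$ simultaneously over a possibly continuous range of powers that grows polynomially in $n$. The original proof establishes two uniform concentration theorems, one for $\hat\theta_\gamma$ and one for its estimated variance. Each rests on Talagrand's inequality, a VC-dimension bound, an envelope calculation and an entropy bound for the expected supremum.

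We replace this machinery with two observations. First, the denominator of the estimated standard error is a global lower bound on the curvature of the loss. It therefore cancels exactly, and coverage follows from a bound on the normalized score at $\theta_0$. Second, conditionally on the magnitudes of the noise, the score is a weighted sum of random signs. Increasing $\gamma$ multiplies the weights by a monotone sequence, so all the scores at larger powers are dominated by the maximum of a single random walk. The only probabilistic tools we need are Chernoff's bound and Hoeffding's maximal inequality.

The argument also shows that one part of the original statement needs a correction. That statement has two claims: a bound in probability when $\tau/\sqrt{\log\log n}\to\infty$, and a bound in expectation when $\tau\ge\sqrt{\log n}$. We prove the first for all $\alpha\in(0,2]$ and the second for all $\alpha\in[1,2]$, with no added assumption. For $\alpha<1$ the second claim is false as stated. We disprove it, and prove it under the weakest valid condition of the form $\tau^2\ge\kappa\log n$.

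Section~\ref{sec:method} recalls the estimator and states the two observations as lemmas. Section~\ref{sec:theory} gives the rate (Theorem~\ref{thm:main}) and the necessity of the threshold (Proposition~\ref{prop:lower}), and Section~\ref{sec:discussion} lists some remaining questions. Complete proofs are in Sections~\ref{sec:S1} and~\ref{sec:S2}.

\subsection{Literature review}

Adaptive estimation of a center of symmetry goes back to \citet{stein56} and \citet{stone75}, who treat the regular case. For irregular errors, \citet{lailee08} choose the power of an $L_p$ loss by the $m$ out of $n$ bootstrap. The estimator and theorem studied here are due to \citet{kxz23}, whose selection rule builds on \citet{lepskii90}. We follow the statements and numbering of their arXiv text, and have not compared it with the conference version \citep{kxz24}. We keep their overall plan, which is to prove coverage up to a large power and to handle the powers beyond it deterministically, but we use none of their lemmas.

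More recent work attains two-point testing rates under shape constraints. \citet{cv25} compare counts on the two sides of a candidate center, \citet{wg26} average mid-summaries, and \citet{cs26} use $L_q$ regression with $q$ selected by comparing batches. These papers analyze other estimators under other assumptions, and we know of no second proof of the theorem of Kao, Xu and Zhang.

Our tools are classical. Conditioning on the magnitudes of symmetric variables to study a self-normalized sum appears in \citet{efron69}. The maximal inequality is from \citet{hoeffding63}, and the summation by parts is Abel's inequality. Cutting the range of the variance into slices thin enough to preserve the exponent is the peeling device, as used by \citet{garivier13}. The lower bound is a standard change of measure.

\subsection{Notation}

We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and use the conventions $0^0=1$ and $1/\infty=0$. Throughout, $n\ge2$. Unless we say otherwise, the constants $C$, $C_1$, $c_0$, those implicit in $\lesssim$ and $\asymp$, and the meaning of ``$n$ large'' depend only on the parameters $a_1,a_2,\alpha$ of Theorem~\ref{thm:main}.

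\section{Method}
\label{sec:method}

We observe $Y_i=\theta_0+Z_i$ for $1\le i\le n$, where the $Z_i$ are independent with a common distribution $P$ symmetric around $0$.

\subsection{The CAVS procedure}

For $\gamma\in[2,\infty)$, let $\hat\theta_\gamma:=\argmin_\theta\sum_i|Y_i-\theta|^\gamma$, and let $\hat\theta_\infty$ be the midrange. For $p\ge0$, let $m_p:=\min_\theta\sum_i|Y_i-\theta|^p$, so that $m_0=n$. Define
\[
s_\gamma:=\frac{\sqrt{m_{2\gamma-2}}}{(\gamma-1)\,m_{\gamma-2}},\qquad s_\infty:=0,\qquad
I_\gamma:=[\hat\theta_\gamma-\tau s_\gamma,\ \hat\theta_\gamma+\tau s_\gamma].
\]
In the notation of \citet{kxz23}, $s_\gamma^2=\hat V(\gamma)/n$. Given a threshold $\tau>0$ and a candidate set $\mathcal N_n\subseteq[2,\infty]$, their Constrained Asymptotic Variance Selector (CAVS) works as follows.
\begin{enumerate}
\item Let $\gamma_{\max}$ be the largest $g\in\mathcal N_n$ such that $\bigcap_{\gamma\in\mathcal N_n,\,\gamma\le g}I_\gamma\ne\emptyset$.
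\item Let $\hat\gamma$ minimize $s_\gamma$ over $\gamma\in\mathcal N_n$ with $\gamma\le\gamma_{\max}$, and output $\hat\theta_{\hat\gamma}$.
\end{enumerate}
Our upper bounds use only the following consequence of this rule:
\begin{equation}
\label{eq:rule}
g\in\mathcal N_n\ \text{ and }\bigcap_{\gamma\in\mathcal N_n,\,\gamma\le g}I_\gamma\neq\emptyset
\quad\Longrightarrow\quad s_{\hat\gamma}\le s_g .
\end{equation}
Ties may thus be broken arbitrarily. For infinite $\mathcal N_n$ we assume, as the definition does, that the extrema are attained and measurable. If all observations coincide, then so do all the $\hat\theta_\gamma$, and the choice of $\hat\gamma$ is immaterial.

\subsection{Basic properties of the power sums}

For $p\ge0$, define
\[
A_p^{\pm}:=\sum_{i:\,\pm Z_i>0}|Z_i|^p,\qquad
A_p:=A_p^++A_p^-,\qquad S_p:=A_p^+-A_p^-,\qquad B_p:=A_p^+\wedge A_p^- .
\]
When $|Z_i|\le1$ for all $i$, the sums $A_p^\pm$ and $A_p$ are continuous and nonincreasing in $p$. The first lemma is deterministic.

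\begin{lemma}
\label{lem:det}
Let $Z_1,\ldots,Z_n\in[-1,1]$ include a positive and a negative number.
\begin{enumerate}
\item[(a)] $m_p\ge B_p$ for $p\ge0$, and $m_p\le A_p$ for $p>0$.
\item[(b)] For $\gamma\in[2,\infty)$,
\[
|\hat\theta_\gamma-\theta_0|\le\frac{|S_{\gamma-1}|}{(\gamma-1)m_{\gamma-2}}=s_\gamma\,\frac{|S_{\gamma-1}|}{\sqrt{m_{2\gamma-2}}}.
\]
\item[(c)] $m_p\ge A_p-S_{p-1}^2/m_{p-2}$ for $p\ge2$.
\item[(d)] $|\hat\theta_\gamma-\theta_0|\le(n/B_q)^{1/q}-1$ for $q\in[2,\infty)$ and $\gamma\in[q,\infty]$.
\end{enumerate}
\end{lemma}

By (b), the interval $I_\gamma$ covers $\theta_0$ as soon as $S_{\gamma-1}^2\le\tau^2m_{2\gamma-2}$. The second lemma controls the scores $S_p$ uniformly in $p$, and needs no moment condition.

\begin{lemma}
\label{lem:max}
Let $Z_1,\ldots,Z_n$ be independent symmetric random variables in $[-1,1]$. For all $x\ge1$ and $L\ge1$,
\[
\Prob\bigl(\text{there is } p\ge1\text{ with } A_{2p}\ge n/L\text{ and }S_p^2>x^2A_{2p}\bigr)
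\le4(1+x^2\log L)\,e^{-x^2/2}.
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:S1}.

\section{Adaptive rate of convergence}
\label{sec:theory}

\begin{theorem}
\label{thm:main}
Let $P$ be symmetric around $0$, and suppose that for some $\alpha\in(0,2]$ and $0<a_1\le1\le a_2$,
\begin{equation}
\label{eq:moment}
a_1\gamma^{-\alpha}\le\E|Z|^\gamma\le a_2\gamma^{-\alpha}\qquad\text{for all }\gamma\ge1 .
\end{equation}
Let $M_n:=\sup\mathcal N_n$, and suppose that $\mathcal N_n$ contains $2^k$ for every integer $1\le k\le n\wedge\log_2M_n$. Put
\[
\rho_n:=\Bigl(\frac{\log^{\alpha+1}n}{n}\Bigr)^{1/\alpha},\qquad R_n:=\rho_n\vee\frac1{M_n}.
\]
There is a constant $C$, depending only on $a_1,a_2,\alpha$, for which the following hold.
\begin{enumerate}
\item If $\tau/\sqrt{\log\log n}\to\infty$, then $\Prob(|\hat\theta_{\hat\gamma}-\theta_0|\le CR_n)\to1$.
\item If $\tau^2\ge(2/\alpha-1)\log n$, then $\E|\hat\theta_{\hat\gamma}-\theta_0|\le CR_n$. In particular, this bound holds whenever $\alpha\in[1,2]$ and $\tau\ge\sqrt{\log n}$.
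\end{enumerate}
\end{theorem}

The original theorem has $(\log n)/M_n$ in place of $1/M_n$, so the bound here is slightly stronger. The choice $\tau=\log n$ with $M_n\ge2^n$ requires no knowledge of $\alpha$. It meets the condition of the second claim for large $n$, and hence gives risk $O(\rho_n)$ for every $\alpha\in(0,2]$.

The proof, given in Section~\ref{sec:mainproof}, runs as follows. Chernoff's bound gives $A_p^\pm\asymp np^{-\alpha}$ up to a power $\Gamma\asymp(n/\log n)^{1/\alpha}$. Powers above $\Gamma$ have error $O(\rho_n)$ by Lemma~\ref{lem:det}(d). Powers below $\Gamma$ have error $O(s_\gamma\sqrt{\log n})$ by Lemma~\ref{lem:det}(b) and Lemma~\ref{lem:max}. In view of~\eqref{eq:rule}, it only remains to bound the probability that the intervals separate early, and Lemma~\ref{lem:max} does this too. Lemma~\ref{lem:det}(c) is needed only to obtain the exact constant in the condition on $\tau$.

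\subsection{On the threshold condition in Theorem~\ref{thm:main}}

When $\tau^2=\kappa\log n$, the interval around the sample mean misses $\theta_0$ with probability about $n^{-\kappa/2}$. This can stop the procedure at a bounded power, where the error is at least of order $n^{-1/2}$. The next proposition, proved in Section~\ref{sec:lowerproof}, makes this precise.

\begin{proposition}
\label{prop:lower}
Let $P$ be symmetric and satisfy~\eqref{eq:moment} with $\alpha\in(0,2)$. Let $\mathcal N_n=\{2,4,\ldots,2^n\}$ and $\tau^2=\kappa\log n$ for a fixed $\kappa>0$. Then, for every $\lambda>\kappa$ and all sufficiently large $n$,
\[
\E|\hat\theta_{\hat\gamma}-\theta_0|\ge n^{-(1+\lambda)/2}.
\]
\end{proposition}

If $\kappa<2/\alpha-1$, we may take $\lambda<2/\alpha-1$, and the risk then exceeds $n^{-1/\alpha}$ by a power of $n$. So the constant in Theorem~\ref{thm:main} is the best possible. Taking $\kappa=1$ shows that the second claim of \citet[Theorem~3.1]{kxz23} fails for every $\alpha<1$.

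\begin{example}
The density $\frac14(1-|z|)^{-1/2}$ on $(-1,1)$ satisfies~\eqref{eq:moment} with $\alpha=1/2$. With the candidate set of Proposition~\ref{prop:lower} and $\tau=\sqrt{\log n}$, the original statement would give risk $O(n^{-2}\log^3n)$, whereas the risk is at least $n^{-1-o(1)}$. The bound $O(n^{-2}\log^3n)$ does hold once $\tau\ge\sqrt{3\log n}$.
\end{example}

\begin{remark}
The discrepancy arises in Step~5, Case~2, of the proof of Proposition~4 in \citet{kxz23}. Talagrand's inequality is applied there with the denominator $U\,\E\widetilde S_n+\widetilde\sigma^2$, and the next line retains only the first summand. Since $\widetilde\sigma^2\asymp n/\widetilde\tau^2$, the exponent that the inequality provides is at most of order $\widetilde\tau^2$.
\end{remark}

\begin{remark}
Our proof also determines what is true under the original condition when $\alpha<1$. By~\eqref{eq:kappa} below with $\kappa=1$, every $\tau\ge\sqrt{\log n}$ gives risk $O(R_n+n^{-1}\log^{3/2}n)$. By Proposition~\ref{prop:lower}, the exponent of $n^{-1}$ cannot be improved.
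\end{remark}

\section{Discussion}
\label{sec:discussion}

The adaptive rate of CAVS follows from convexity, monotonicity in the power, and a maximal inequality for one random walk. We leave two questions open.
\begin{itemize}
\item We have kept the logarithmic factor in $\rho_n$ from the original theorem. The exact power of $\log n$ in the risk, particularly at the critical threshold $\tau^2=(2/\alpha-1)\log n$, is not determined here.
\item In linear regression, each coordinate of the score is again a weighted sum of signs, and summation by parts still applies. However, the curvature becomes a matrix that depends on the design, so the cancellation in Lemma~\ref{lem:det}(b) would need a substitute.
\end{itemize}

\clearpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
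\renewcommand{\theHequation}{S\arabic{equation}}

\begin{center}
\Large Supplementary material
\end{center}

By translation equivariance, we take $\theta_0=0$ in all proofs. We use two standard inequalities, both of which follow from \citet{hoeffding63}.
\begin{itemize}
\item \emph{Chernoff's bound.} If $X$ is a sum of independent $[0,1]$-valued variables and $\mu=\E X$, then $\Prob(X\notin[\mu/2,2\mu])\le2e^{-\mu/8}$.
\item \emph{Hoeffding's maximal inequality.} If $\epsilon_i$ are independent uniform signs, $w_i\in\mathbb R$, $W_k=\sum_{i\le k}\epsilon_iw_i$ and $y\ge0$, then $\Prob(\max_{k\le n}W_k^2>y^2\sum_{i\le n}w_i^2)\le2e^{-y^2/2}$.
\end{itemize}

\section{Supplementary material for Section~\ref{sec:method}}
\label{sec:S1}

\subsection{Proof of Lemma~\ref{lem:det}}

\begin{proof}
Write $F_p(\theta):=\sum_i|Z_i-\theta|^p$. If $\theta Z_i\le0$, then $|Z_i-\theta|=|Z_i|+|\theta|\ge(1+|\theta|)|Z_i|$. Hence
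\begin{equation}
\label{eq:side}
F_p(\theta)\ge(1+|\theta|)^pB_p\qquad\text{for all }\theta\in\mathbb R,\ p\ge0.
\end{equation}
Together with $F_p(0)=A_p$ for $p>0$, this proves (a).

For $p\ge2$, the function $F_p$ is twice continuously differentiable, with
\[
F_p'(0)=-pS_{p-1},\qquad F_p''=p(p-1)F_{p-2}\ge p(p-1)m_{p-2}.
\]
Since $F_\gamma'(\hat\theta_\gamma)=0$, the mean value theorem gives (b). Taylor's theorem gives
\[
F_p(\theta)\ge A_p-pS_{p-1}\theta+\tfrac12p(p-1)m_{p-2}\theta^2\ge A_p-\frac{p}{2(p-1)}\,\frac{S_{p-1}^2}{m_{p-2}},
\]
which proves (c).

For (d), let $\|\cdot\|_\gamma$ be the $L_\gamma$ norm under the empirical distribution. It is nondecreasing in $\gamma$, and $\hat\theta_\gamma$ minimizes $\|Z-\theta\|_\gamma$, including when $\gamma=\infty$. By~\eqref{eq:side},
\[
(1+|\hat\theta_\gamma|)(B_q/n)^{1/q}\le\|Z-\hat\theta_\gamma\|_q\le\|Z-\hat\theta_\gamma\|_\gamma\le\|Z\|_\gamma\le1 .\qedhere
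\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:max}}

\begin{proof}
Condition on the magnitudes, and relabel so that $|Z_1|\ge\cdots\ge|Z_n|$. The $A_p$ are now fixed, and we may write $Z_i=\epsilon_i|Z_i|$ with independent uniform signs $\epsilon_i$.

Fix $q\ge1$ and let $W_k:=\sum_{i\le k}\epsilon_i|Z_i|^q$. For $p\ge q$, put $b_i:=|Z_i|^{p-q}$ and $b_{n+1}:=0$, so that $1\ge b_1\ge\cdots\ge b_{n+1}=0$. Summation by parts gives
\[
|S_p|=\Bigl|\sum_{k=1}^n(b_k-b_{k+1})W_k\Bigr|\le\max_k|W_k| .
\]
The right side does not depend on $p$. Hoeffding's maximal inequality therefore yields
\begin{equation}
\label{eq:abel}
\Prob\Bigl(\sup_{p\ge q}S_p^2>y^2A_{2q}\Bigr)\le2e^{-y^2/2}\qquad\text{for all } y\ge0 .
\end{equation}

Every $p\ge1$ with $A_{2p}\ge n/L$ lies in one of the slices
\[
J_j:=\bigl\{p\ge1:\ e^{-(j+1)/x^2}<A_{2p}/n\le e^{-j/x^2}\bigr\},\qquad j=0,1,\ldots,\lfloor x^2\log L\rfloor .
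\]
Since $A_{2p}$ is continuous and nonincreasing, a nonempty slice has a least element $q$. For $p$ in that slice, $x^2A_{2p}\ge x^2e^{-1/x^2}A_{2q}\ge(x^2-1)A_{2q}$. By~\eqref{eq:abel}, the probability that $S_p^2>x^2A_{2p}$ somewhere in the slice is at most $2e^{-(x^2-1)/2}\le4e^{-x^2/2}$. Sum over $j$ and average over the magnitudes.
\end{proof}

\section{Supplementary material for Section~\ref{sec:theory}}
\label{sec:S2}

The upper bound in~\eqref{eq:moment} forces $|Z|\le1$ almost surely. Each $\hat\theta_\gamma$ lies between the extreme observations, so $|\hat\theta_\gamma|\le1$ as well.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

\textbf{The good event.} Define $c_0$ by $(5c_0)^\alpha=a_1\alpha/32$, and let $\Gamma:=c_0(n/\log n)^{1/\alpha}$, so that $\rho_n=c_0(\log n)/\Gamma$. The moment condition enters only through the following lemma.

\begin{lemma}
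\label{lem:good}
For $n$ large, there is an event $\mathcal E$ with $\Prob(\mathcal E^c)\lesssim n^{-1/\alpha}$ on which
\begin{align}
A_p^\pm\ge1\quad\text{and}\quad A_p^\pm&\asymp n(1+p)^{-\alpha}&&\text{for all }p\in[0,4\Gamma],\label{eq:size}\\
S_p^2&\le(4/\alpha)A_{2p}\log n&&\text{for all }p\in[1,2\Gamma].\label{eq:score}
\end{align}
\end{lemma}

\begin{proof}
For an integer $1\le k\le5\Gamma$, both $A_k^+$ and $A_k^-$ have mean $\mu_k=\frac n2\E|Z|^k\asymp nk^{-\alpha}$, and $\mu_k\ge(16/\alpha)\log n$ by the choice of $c_0$. By Chernoff's bound, $A_k^\pm\in[\mu_k/2,2\mu_k]$ for all such $k$, except with probability $20\Gamma n^{-2/\alpha}\lesssim n^{-1/\alpha}$. Monotonicity in $p$ and the bound $A_0^\pm\le n$ then give~\eqref{eq:size}. Next, apply Lemma~\ref{lem:max} with $L=n$ and $x^2=(4/\alpha)\log n$. The probability that~\eqref{eq:size} holds and~\eqref{eq:score} fails is $\lesssim n^{-2/\alpha}\log^2n\lesssim n^{-1/\alpha}$.
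\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $|\hat\theta_{\hat\gamma}|\le1$, we may assume that $n$ is large, and in particular that $2\le\rho_n^{-1}\le\Gamma\le2^n$. Let $g_*$ be the largest power of two not exceeding $M_n\wedge\rho_n^{-1}$, and let $D:=\{2,4,\ldots,g_*\}\subseteq\mathcal N_n$. Then
\begin{equation}
\label{eq:gstar}
\frac1{g_*}\le2R_n\qquad\text{and}\qquad\frac{g_*^\alpha\log n}{n}\le\log^{-\alpha}n .
\end{equation}
Let $G$ be the largest $g\in D$ such that the intervals $I_\gamma$ with $\gamma\in\mathcal N_n\cap[2,g]$ have a common point. It exists because $g=2$ qualifies.

\medskip
\noindent\textbf{Step 1:} bounding the error in terms of $G$.

Work on $\mathcal E$. For $\gamma\in[2,\Gamma]$, Lemma~\ref{lem:det}(a) and~\eqref{eq:size} give $m_{\gamma-2}\gtrsim n\gamma^{-\alpha}$ and $m_{2\gamma-2}\asymp A_{2\gamma-2}\asymp n\gamma^{-\alpha}$. By the definition of $s_\gamma$, Lemma~\ref{lem:det}(b) and~\eqref{eq:score},
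\[
s_\gamma\lesssim\gamma^{\alpha/2-1}n^{-1/2}\qquad\text{and}\qquad|\hat\theta_\gamma|\lesssim s_\gamma\sqrt{\log n}.
\]
For $\gamma\in(\Gamma,\infty]$, Lemma~\ref{lem:det}(d) and $B_\Gamma\ge1$ give $|\hat\theta_\gamma|\le n^{1/\Gamma}-1\lesssim\rho_n$. Since $s_{\hat\gamma}\le s_G$ by~\eqref{eq:rule}, whichever range contains $\hat\gamma$ we have
\begin{equation}
\label{eq:oracle}
|\hat\theta_{\hat\gamma}|\lesssim\rho_n+G^{\alpha/2-1}\sqrt{\frac{\log n}{n}}\qquad\text{on }\mathcal E .
\end{equation}
By~\eqref{eq:gstar}, the right side is $\lesssim R_n$ when $G=g_*$.

\medskip
\noindent\textbf{Step 2:} bounding the probability of an early stop.

Fix $g\in D$. Let $\gamma\in[2,g]$ and $p=2\gamma-2\ge2$. On $\mathcal E$, we have $S_{p-1}^2\lesssim A_{2p-2}\log n\le A_p\log n$ and $m_{p-2}\gtrsim ng^{-\alpha}$. Lemma~\ref{lem:det}(c) thus gives
\[
m_{2\gamma-2}\ge(1-\delta_g)A_{2\gamma-2},\qquad\text{where }\ \delta_g:=\frac{C_1g^\alpha\log n}{n}\le C_1\log^{-\alpha}n\le\frac12 .
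\]
If $G<g$, then $0\notin I_\gamma$ for some $\gamma\in[2,g]$. On $\mathcal E$, Lemma~\ref{lem:det}(b) and~\eqref{eq:size} show that this $\gamma$ satisfies
\[
S_{\gamma-1}^2>\tau^2m_{2\gamma-2}\ge(1-\delta_g)\tau^2A_{2\gamma-2}\qquad\text{and}\qquad A_{2\gamma-2}\ge\frac{n}{Cg^\alpha}.
\]
Lemma~\ref{lem:max} with $L=Cg^\alpha$ now yields
\begin{equation}
\label{eq:stop}
\Prob(\mathcal E\cap\{G<g\})\lesssim x^2e^{-x^2/2}\log g\qquad\text{whenever }1\le x^2\le(1-\delta_g)\tau^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3:} the bound in probability.

If $\tau/\sqrt{\log\log n}\to\infty$, we may eventually take $g=g_*$ and $x^2=4\log\log n$ in~\eqref{eq:stop}. The resulting bound is $\lesssim(\log\log n)/\log n$. So $\Prob(\mathcal E\cap\{G=g_*\})\to1$, and the first claim follows from Step~1.

\medskip
\noindent\textbf{Step 4:} the bound in expectation.

The event $\mathcal E^c$ contributes $\lesssim n^{-1/\alpha}\le\rho_n$ to the risk. If $\alpha=2$, the right side of~\eqref{eq:oracle} is $\lesssim\rho_n$ for every $G$, and we are done.

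Let $\alpha<2$ and $\eta:=(2-\alpha)/4$. Suppose that $\tau^2\ge\kappa\log n$ for a fixed $\kappa>0$, on which constants may now depend. Take $x^2=(1-\delta_g)\kappa\log n$ in~\eqref{eq:stop}, so that $e^{-x^2/2}=n^{-\kappa/2}n^{\kappa\delta_g/2}$. The last factor is $\lesssim g^\eta$. Indeed, it is bounded if $g^\alpha\le\sqrt n$, and otherwise it is at most $g^{\alpha\kappa\delta_g}\le g^\eta$, because $\delta_g\le C_1\log^{-\alpha}n$ and $n$ is large. Hence, for all $g\in D$,
\[
\Prob(\mathcal E\cap\{G=g/2\})\le\Prob(\mathcal E\cap\{G<g\})\lesssim n^{-\kappa/2}(\log n)\,g^\eta\log g .
\]
We take expectations in~\eqref{eq:oracle}, splitting according to the value of $G$ and using $\alpha/2-1=-2\eta$:
\begin{equation}
\label{eq:kappa}
\E|\hat\theta_{\hat\gamma}|\lesssim R_n+\frac{\log^{3/2}n}{n^{(1+\kappa)/2}}\sum_{g\in D}g^{-\eta}\log g
\lesssim R_n+\frac{\log^{3/2}n}{n^{(1+\kappa)/2}} .
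\end{equation}
The sum is bounded because it runs over powers of two. For $\kappa=2/\alpha-1$, the last term equals $n^{-1/\alpha}\log^{3/2}n$, which is at most $\rho_n$ since $1+1/\alpha\ge3/2$. This proves the second claim.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
\label{sec:lowerproof}

\begin{proof}
Write $\nu_p:=\E|Z|^p$ and $\sigma^2:=\nu_2$. Fix $\beta\in(\kappa,\lambda)$, and set
\[
h:=\frac1\sigma\sqrt{\frac{\beta\log n}{n}},\qquad u:=\sqrt{\kappa/\beta}<1,\qquad\text{so that }\tau=u\sigma h\sqrt n .
\]
Once $h<1$, the measure $Q(dz):=(1+hz)P(dz)$ is a probability measure. Below, $o_Q(1)$ denotes convergence to zero in probability when $Z_1,\ldots,Z_n$ are drawn independently from $Q$. Under $Q$, the sum $S_p$ has mean $nh\nu_{p+1}$, the sums $A_p^\pm$ have means $n(\nu_p\pm h\nu_{p+1})/2$, and all three have variance at most $n$. As $h\to0$ and $h\sqrt n\to\infty$, Chebyshev's inequality gives, for each fixed $p>0$,
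\begin{equation}
\label{eq:lln}
S_p=nh\{\nu_{p+1}+o_Q(1)\},\qquad A_p^\pm=n\{\nu_p/2+o_Q(1)\}.
\end{equation}

\medskip
\noindent\textbf{Step 1:} under $Q$, the procedure stops at a bounded power.

The left endpoint of $I_2$ is at least
\[
\frac{S_1-\tau\sqrt{A_2}}{n}=h\{(1-u)\sigma^2+o_Q(1)\}.
\]
For fixed $g\ge4$, Lemma~\ref{lem:det}(a) and (b) show that the right endpoint of $I_g$ is at most
\[
\frac{|S_{g-1}|+\tau\sqrt{A_{2g-2}}}{(g-1)B_{g-2}}=h\{K_g+o_Q(1)\},\qquad
K_g:=\frac{2(\nu_g+u\sigma\sqrt{\nu_{2g-2}})}{(g-1)\nu_{g-2}} .
\]
By~\eqref{eq:moment}, $K_g\lesssim g^{\alpha/2-1}$, which tends to zero as $g\to\infty$. Fix a power of two $g\ge4$ with $K_g<(1-u)\sigma^2$. With $Q^n$-probability tending to one, $I_2\cap I_g=\emptyset$, and hence $\hat\gamma\in\{2,4,\ldots,g/2\}$.

For each of these finitely many powers, $F_\gamma(\theta)=\sum_i|Z_i-\theta|^\gamma$ satisfies $F_\gamma''\le\gamma(\gamma-1)2^{\gamma-2}n$ on $[-1,1]$. The mean value theorem and~\eqref{eq:lln} give
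\[
|\hat\theta_\gamma|\ge\frac{|S_{\gamma-1}|}{(\gamma-1)2^{\gamma-2}n}=h\Bigl\{\frac{\nu_\gamma}{(\gamma-1)2^{\gamma-2}}+o_Q(1)\Bigr\}.
\]
Since $h\sqrt n\to\infty$, it follows that $Q^n(|\hat\theta_{\hat\gamma}|\ge2n^{-1/2})\to1$.

\medskip
\noindent\textbf{Step 2:} returning to $P$.

Let $\Lambda:=dQ^n/dP^n=\prod_i(1+hZ_i)$. From $\log(1+v)\le v-v^2/2+v^3/3$ for $v>-1$, and from~\eqref{eq:lln},
\[
\log\Lambda\le hS_1-\tfrac12h^2A_2+\tfrac13nh^3=\{\beta/2+o_Q(1)\}\log n .
\]
As $\beta<\lambda$, the event $\mathcal B:=\{|\hat\theta_{\hat\gamma}|\ge2n^{-1/2},\ \Lambda\le n^{\lambda/2}\}$ eventually satisfies
\[
\tfrac12\le Q^n(\mathcal B)=\int_{\mathcal B}\Lambda\,dP^n\le n^{\lambda/2}P^n(\mathcal B).
\]
Therefore $\E|\hat\theta_{\hat\gamma}|\ge2n^{-1/2}P^n(\mathcal B)\ge n^{-(1+\lambda)/2}$.
\end{proof}

\end{document}
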